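# The Cosmic No-Hair Conjecture for all $\mathbb T^2$-symmetric scalar field spacetimes with a single-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Cosmic No-Hair conjecture for $\mathbb T^2$-symmetric solutions to the Einstein non-linear scalar field equations, with no restriction on the size of the data or of the twist. Radermacher obtained this conclusion for constant potentials, assuming an a priori bound called $\lambda$-asymptotics. We show that this bound always holds. We then prove the conjecture for single-well potentials with a positive minimum and moderate growth. These include the Einstein–Klein–Gordon system with a positive cosmological constant and arbitrary mass. Future causal geodesic completeness is obtained for any number of wells.

## 1. Introduction

### 1.1. The Cosmic No-Hair conjecture

A positive vacuum energy is expected to make an expanding universe look like de Sitter space to late time observers. If this energy comes from a scalar field, one must also show that the field reaches the bottom of its potential everywhere in space. We establish both statements for large $\mathbb T^2$-symmetric data.

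### 1.2. Matter assumptions

We study
$$\operatorname{Ein}=d\phi\otimes d\phi-\big[\tfrac12\nabla^\gamma\phi\nabla_\gamma\phi+V(\phi)\big]g,\qquad \Box_g\phi=V'(\phi),$$
with $V\in C^\infty(\mathbb R)$. Two conditions on the potential occur.

* **(V1)** $V>0$, $\ \phi V'(\phi)\ge0$ for large $|\phi|$, and $\limsup_{|\phi|\to\infty}|V'|/V<\sqrt2$.
* **(V2)** Every critical point of $V$ is a global minimum.

Under (V1) we set $\Lambda=\min V>0$ and $\mathcal H=(\Lambda/3)^{1/2}$. Every positive polynomial satisfies (V1). Both conditions hold for $V=\Lambda+\frac12m^2\phi^2+b\phi^4$ with arbitrary $m,b\ge0$.

### 1.3. Symmetry assumptions

A $\mathbb T^2$-symmetric solution is one with spatial topology $\mathbb T^3$ and metric
$$g=t^{-1/2}e^{\lambda/2}(-dt^2+\alpha^{-1}d\theta^2)+te^P[dx+Qdy+(G+QH)d\theta]^2+te^{-P}(dy+Hd\theta)^2,$$
where all functions, including $\phi$, are smooth and depend only on $(t,\theta)$. The twist quantities $J,K$, given by
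$$J=-t^{5/2}\alpha^{1/2}e^{P-\lambda/2}(G_t+QH_t),\qquad K-QJ=-t^{5/2}\alpha^{1/2}e^{-P-\lambda/2}H_t,\tag{1}$$
are constants. Gowdy symmetry is the case $J=K=0$.

### 1.4. Previous results

Spatially homogeneous solutions were treated by Wald [12] for a cosmological constant, and by Rendall [9] for potentials with a positive lower bound. Ringström [10] proved future stability, without symmetry, near a positive non-degenerate minimum of $V$.

Andréasson and Ringström [1] proved the conjecture for Gowdy symmetric Einstein–Vlasov solutions with $\Lambda>0$. With twist, they assume *$\lambda$-asymptotics*:
$$\liminf_{t\to\infty}\ \min_\theta\,(\lambda+3\ln t)\ge2\ln\frac3{4\Lambda}.\tag{2}$$
They leave open whether (2) always holds. Radermacher [8], whose work is the closest to ours, proved future global existence for every $V\ge0$. For $V\equiv\Lambda$, and assuming (2), she obtained detailed asymptotics, completeness and the no-hair property.

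Creminelli, Hershkovits, Senatore and Vasy [4] use mean curvature flow in a larger symmetry class, which allows twist. They assume a cosmological constant, the dominant and strong energy conditions, an everywhere expanding slice, and that singularities are of crushing type. They obtain completeness, $C^0$ convergence of the metric and $L^1$ decay of the matter. Wang and Senatore [13] extend the volume growth estimates to potentials with $\sup V/\inf V<3/2$. Neither theorem gives the pointwise convergence of the second fundamental form and of derivatives required in Definition 1.5 below.

### 1.5. The evolution equations

Define the twist density and a wave operator by
$$w=t^{-3}\big[e^{-P}J^2+e^P(K-QJ)^2\big],\qquad \mathcal Lf=t^{-1}\alpha^{1/2}\big[\partial_t(t\alpha^{-1/2}f_t)-\partial_\theta(t\alpha^{1/2}f_\theta)\big].$$
The equations of [8, §1.5] which we need are
$$\begin{aligned}
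\alpha_t/\alpha&=-t^{1/2}e^{\lambda/2}(4V+w),\\
\lambda_t&=t\big[P_t^2+\alpha P_\theta^2+e^{2P}(Q_t^2+\alpha Q_\theta^2)+2(\phi_t^2+\alpha\phi_\theta^2)\big]+\alpha_t/\alpha,\\
\lambda_\theta&=2t(P_tP_\theta+e^{2P}Q_tQ_\theta+2\phi_t\phi_\theta),\\
\mathcal LP&=e^{2P}(Q_t^2-\alpha Q_\theta^2)-\tfrac12t^{-1/2}e^{\lambda/2}w_P,\\
\mathcal LQ&=-2(P_tQ_t-\alpha P_\theta Q_\theta)-\tfrac12t^{-1/2}e^{\lambda/2-2P}w_Q,\\
\mathcal L\phi&=-t^{-1/2}e^{\lambda/2}V'.
\end{aligned}\tag{3}$$
If $V\ge0$, smooth data at $t_0>0$ determine a unique smooth solution on $[t_0,\infty)\times\mathbb T^3$ [8, Theorem 1.2]. All solutions below are taken on this set. Our proofs use no other result of [8].

### 1.6. New results

The first result needs no positive lower bound on $V$, so it also covers vacuum without a cosmological constant.

**Theorem 1.1 (Decay of the twist).** *If $V\ge0$, every $\mathbb T^2$-symmetric solution satisfies $w\le Ct^{-1/4}$.*

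**Corollary 1.2.** *If $V\equiv\Lambda>0$, every $\mathbb T^2$-symmetric solution has $\lambda$-asymptotics.*

The assumption (2) can therefore be deleted from all results of [8], and from those of [1] in the vacuum case. We next allow non-constant potentials.

**Proposition 1.3 (Future causal geodesic completeness).** *Assume (V1). Every $\mathbb T^2$-symmetric solution is future causally geodesically complete. The functions $\phi$, $P$, $Q$ and $\lambda+3\ln t$ are bounded, and $w\le Ct^{-3}$.*

**Proposition 1.4 (Asymptotics).** *Assume (V1) and (V2). For every $\mathbb T^2$-symmetric solution,*
$$V(\phi)\to\Lambda,\qquad \lambda+3\ln t\to2\ln\frac3{4\Lambda}$$
*uniformly as $t\to\infty$. All iterated derivatives of positive order of $\phi$, $P$, $Q$ and $\lambda+3\ln t$ along $t\partial_t$ and $t\alpha^{1/2}\partial_\theta$ tend to zero uniformly. If $V''>0$ at the minimum, each of these limits is attained at the rate of a negative power of $t$.*

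The following notion is from [1, Definition 8]. Let $g_{\rm dS}=-d\hat t^2+e^{2\mathcal H\hat t}|d\xi|^2$ and
$$\mathcal C=\{(\hat t,\xi)\in\mathbb R\times\mathbb R^3:\ \hat t>T_0,\ |\xi|<K_0\mathcal H^{-1}e^{-\mathcal H\hat t}\}.$$

**Definition 1.5.** A globally hyperbolic, future causally geodesically complete solution is *future asymptotically de Sitter like*, with cosmological constant $\Lambda$, if it has a Cauchy hypersurface $\Sigma$ with the following property. For every future directed inextendible causal curve $\gamma$, there are $K_0\ge1$, $T_0>0$ and a diffeomorphism $\psi$ from $\mathcal C$ onto an open set containing $J^-(\gamma)\cap J^+(\Sigma)$. Moreover, the metrics and the second fundamental forms induced by $\psi^*g$ and $g_{\rm dS}$ on the $\hat t$-slices of $\mathcal C$ have differences tending to zero in every $C^k$ norm as $\hat t\to\infty$. The norms are those of the metric induced by $g_{\rm dS}$.

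**Theorem 1.6 (Cosmic No-Hair).** *Assume (V1). Then all $\mathbb T^2$-symmetric solutions are future asymptotically de Sitter like, with cosmological constant $\min V$, if and only if (V2) holds.*

We do not claim that the constant $\sqrt2$ in (V1) is optimal, and we do not treat Vlasov matter.

Sections 2–4 apply a maximum principle, with new weights, to the lightcone quantities of [1, 8]. Section 5 bounds the flux of $\phi$ through past light cones by their area. This is the mechanism of Hawking's area theorem [5]. For cosmological horizons, the area law is proved by Maeda, Koike, Narita and Ishibashi [6], who also suggest a connection with the no-hair conjecture. We combine the flux bound with an identity modelled on Bekenstein's argument against scalar hair of black holes [3]. This gives a time at which the solution is nearly de Sitter inside the cone. Section 6 shows that it stays so.

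### 1.7. Notation

The letters $c,C$ denote positive constants which may depend on the solution and on the order of differentiation. In Sections 5 and 6, they never depend on the vertex of the cone.

## 2. Lightcone evolution equations

Set
$$\tau=\ln t,\quad N=t^{3/2}e^{\lambda/2},\quad Y=N^{-1},\quad \ell=t^{-1}\alpha^{-1/2},\quad s=\tfrac12N(4V+w),$$
and $\tau_0=\ln t_0$. The metric on the orbit space is $h=N(-d\tau^2+\ell^2d\theta^2)$. Write $D=\ell^{-1}\partial_\theta$, $\partial_\pm=\partial_\tau\pm D$ and $f_\pm=\partial_\pm f$. Define
$$a_\pm=(P_\pm,e^PQ_\pm),\quad A_\pm=|a_\pm|,\quad u_\pm=(a_\pm,\sqrt2\phi_\pm),\quad q=\tfrac12(|u_+|^2+|u_-|^2).$$
The first three equations in (3) become
$$\partial_\tau\ln\ell=s-1,\qquad \partial_\pm\ln Y=s-\tfrac32-\tfrac12|u_\pm|^2.\tag{4}$$
In particular,
$$\partial_\tau\ln(N\ell)=\tfrac12(1+q),\qquad Y_\tau=2V+\tfrac12w-\tfrac12(3+q)Y,\qquad D\ln N=\tfrac14(|u_+|^2-|u_-|^2).\tag{5}$$
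We have $t^2\mathcal Lf=f_{\tau\tau}+sf_\tau-D^2f$ and $[\partial_\tau,D]=-(s-1)D$. Therefore
$$\partial_\mp f_\pm=t^2\mathcal Lf-(s-\tfrac12)f_\pm-\tfrac12f_\mp,$$
and the wave equations in (3) take the form
$$\partial_\mp u_\pm=-(s-\tfrac12)u_\pm-\tfrac12u_\mp+e^PQ_\mp\,\mathcal Ju_\pm-F.\tag{6}$$
Here $\mathcal J(v_1,v_2,v_3)=(v_2,-v_1,0)$ is skew, and $F=N(\frac12w_P,\frac12e^{-P}w_Q,\sqrt2V')$. Since $w_P^2+e^{-2P}w_Q^2=w^2$, we obtain
$$\partial_\mp\ln A_\pm\le\frac12-s+\frac{A_\mp+Nw}{2A_\pm},\qquad \partial_\pm\ln w\le A_\pm-3,\tag{7}$$
wherever the logarithms are defined.

Given finitely many continuous functions $Z_i(\tau,\theta)$, we say that $Z_i$ *leads* at $(\tau,\theta)$ if its value there equals $\max_{j,\theta'}Z_j(\tau,\theta')$.

**Lemma 2.1.** *Let $\tau_*$ and $Z_*$ be constants. Suppose that wherever $Z_i$ leads, with $\tau>\tau_*$ and $Z_i>Z_*$, it is differentiable and one of $\partial_\tau Z_i$, $\partial_+Z_i$, $\partial_-Z_i$ is non-positive. Then all $Z_i$ are bounded above for $\tau\ge\tau_*$.*

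*Proof.* Otherwise, for some compact slab starting at $\tau_*$ and some $\varepsilon>0$, the maximum of $Z_i-\varepsilon(\tau-\tau_*)$ over $i$ and the slab exceeds $Z_*$ and all initial values. Where it is attained, $Z_i$ leads, $DZ_i=0$ and $\partial_\tau Z_i\ge\varepsilon$. This contradicts the hypothesis. ∎

## 3. Late time decay of the twist

*Proof of Theorem 1.1.* We may assume $(J,K)\ne0$, so that $w>0$. We apply Lemma 2.1 to
$$Z_\pm=t^{1/2}A_\pm^2\,w\,(4Y+w),\qquad Z_0=t^{1/2}\big(\tfrac83w\big)^2.$$
Where $Z_0$ leads, $A_\pm\le\frac83$, and (7) gives $\partial_\pm\ln Z_0\le\frac12-\frac23<0$.

Suppose that $Z_+$ leads; the case of $Z_-$ is symmetric. Put $\zeta=w/(4Y+w)\in(0,1)$. At the point in question,
$$A_-\le A_+,\qquad A_+\ge\tfrac83\sqrt\zeta,\qquad 2s\ge Nw=\frac{4\zeta}{1-\zeta}.$$
Equations (4) and (7) give
$$\partial_-\ln Z_+\le\frac12+\Big(2-2s+\frac{Nw}{A_+}\Big)+(1-\zeta)\Big(s-\frac32-\frac{A_-^2}2\Big)+(1+\zeta)(A_--3).$$
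We group the terms on the right and use
$$-(1+\zeta)s\le-\frac{2\zeta(1+\zeta)}{1-\zeta},\qquad \frac{Nw}{A_+}\le\frac{3\sqrt\zeta}{2(1-\zeta)},\qquad (1+\zeta)A_--\frac{1-\zeta}2A_-^2\le\frac{(1+\zeta)^2}{2(1-\zeta)}.$$
The remaining terms add up to $\frac12-\frac12(5+3\zeta)$. Now
$$-2\zeta(1+\zeta)+\tfrac12(1+\zeta)^2-\tfrac12(5+3\zeta)(1-\zeta)=-2,$$
so
$$\partial_-\ln Z_+\le\frac12-\frac{2-\frac32\sqrt\zeta}{1-\zeta}<0.$$
Hence $Z_0$ is bounded, which is the claim. ∎

*Proof of Corollary 1.2.* By (5), $Y_\tau\le2\Lambda+Ce^{-\tau/4}-\frac32Y$. Thus $\limsup_{\tau\to\infty}\max_\theta Y\le4\Lambda/3$, which is (2). ∎

## 4. Uniform boundedness towards the future

In this section we assume (V1). Fix $0<\kappa<\sqrt2$ and $\phi_*>0$ such that $|V'|\le\kappa V$ and $\phi V'\ge0$ for $|\phi|\ge\phi_*$. Set $\nu=\frac32-\frac14\kappa^2>1$.

**Lemma 4.1.** *The functions $Y/V$ and $u_\pm$ are bounded.*

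*Proof.* Cutting off $V'/V$ on a compact set and integrating, we find a smooth $\tilde V>0$ with $|\tilde V'|\le\kappa\tilde V$ and $c\le V/\tilde V\le C$ on $\mathbb R$. Let $X=Y/\tilde V(\phi)$. Since $w$ is bounded, $c\le sX\le C$. By (4),
$$\partial_\pm\ln X\le s-\tfrac32-\phi_\pm^2+\kappa|\phi_\pm|\le s-\nu.$$
So $X_\tau\le C-\nu X$, and $X$ is bounded.

Let $Z_\pm=(X+\varepsilon)|u_\pm|$ and $\chi=X/(X+\varepsilon)$. As $V'/V$ is bounded, $|F|\le Cs$. Where $Z_\pm>0$ leads, (6) gives
$$\partial_\mp\ln Z_\pm\le1-\nu\chi-(1-\chi)s+Cs/|u_\pm|.$$
If $\nu\chi<1$, then $X<\varepsilon/(\nu-1)$ and $1-\chi>1-1/\nu$, so $(1-\chi)s\ge c/\varepsilon$. For a small fixed $\varepsilon$, we therefore have $1-\nu\chi\le\frac12(1-\chi)s$ everywhere. Since $X$ is bounded, $1-\chi\ge c$. Thus $\partial_\mp\ln Z_\pm\le s(C/|u_\pm|-c)$, which is negative when $Z_\pm$ is large. Lemma 2.1 applies. ∎

**Lemma 4.2.** *The functions $\phi$, $N$, $Y$ and $s$ are bounded.*

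*Proof.* Choose $\tau_*$ such that $w\le2\Lambda$ for $\tau\ge\tau_*$. Where $\tau\ge\tau_*$ and $|\phi|\ge\phi_*$, the computation for $X$ gives
$$\partial_\tau(Y/V)\le(s-\nu)Y/V\le3-Y/V.$$
Since $\phi_\tau$ is bounded, a large value of $|\phi(\tau,\theta)|$ forces this inequality to hold, at the same $\theta$, on a long time interval ending at $\tau$. As $Y/V$ is bounded, we get $Y/V\le4$, and hence $s\ge\frac12$, wherever $|\phi|$ is sufficiently large.

Put $Z_\pm=\phi+2\phi_\pm$ and $Z_0=\phi$. By (6),
$$\partial_\mp Z_\pm=-(s-\tfrac12)(Z_\pm-Z_0)-2NV',\qquad \partial_\tau Z_0=\tfrac14(Z_++Z_--2Z_0).$$
The three functions differ by bounded amounts. If one of them leads with a large value, then $s\ge\frac12$ and $V'\ge0$, so its displayed derivative is non-positive. Lemma 2.1 bounds $\phi$ from above. Applied to the functions $-Z_i$, it bounds $\phi$ from below.

Now $Y\le CV\le C$. Finally, (5) gives $Y_\tau\ge2\Lambda-CY$, so $Y\ge c$. ∎

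**Lemma 4.3.** *The functions $P,Q$ are bounded, $w\le Ct^{-3}$, and $A_\pm\le Ct^{-1/2}$.*

*Proof.* Where $A_\pm\ge A_\mp$ and $A_\pm>0$, equations (4) and (7) give
$$\partial_\mp(YA_\pm)\le-\tfrac12YA_\pm+\tfrac12w.$$
By Theorem 1.1 and Lemma 2.1, $t^{1/4}YA_\pm$ is bounded. Integration in $\tau$ bounds $P$ and then $Q$, so $w\le Ct^{-3}$. Now apply Lemma 2.1 to $t^{1/2}YA_\pm+C't^{-5/2}$, with $C'$ large. ∎

**Lemma 4.4.** *All iterated $\partial_\tau$- and $D$-derivatives of $N$, $P$, $Q$, $\phi$ and $s$ are bounded.*

*Proof.* Suppose that $D^iu_\pm$ is bounded for $i<k$. The functions $s$ and $F$ depend smoothly on $(N,P,Q,\phi,t^{-3})$. By (5), $D^js$ and $D^jF$ are therefore bounded for $j\le k$. Commuting (6) with $D^k$, we find that $v_\pm=D^ku_\pm$ satisfies
$$\partial_\mp v_\pm=-\big[s-\tfrac12+k(s-1)\big]v_\pm-\tfrac12v_\mp+e^PQ_\mp\mathcal Jv_\pm+O(A_\pm|v_\mp|)+O(1).$$
Where $Z_\pm=Y^{k+1}|v_\pm|>0$ leads, it follows that
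$$\partial_\mp\ln Z_\pm\le-\tfrac12(k+1)+Ct^{-1/2}+C/Z_\pm.$$
Lemma 2.1 closes the induction. Time derivatives are eliminated using (4), (6) and the commutator. ∎

We shall also use elementary interpolation. Let $I$ be a $\theta$-interval with $\int_I\ell\,d\theta\ge c$, on which $f$, $Df$ and $D^2f$ are bounded by $C$. Then
$$\sup_I|f|^{k+1}\le C\int_I|f|^k\ell\,d\theta\quad(k=1,2),\qquad \sup_I|Df|^2\le C\sup_I|f|.\tag{8}$$
The first inequality holds because $|f|\ge\frac12\sup|f|$ on a subinterval of $\ell$-length $c\sup|f|$. The second follows from Taylor's formula, and holds in the same way for $\partial_\tau$.

## 5. Flux through past light cones

We continue to assume (V1), and regard $\theta$ as a real variable. Fix $p=(T,\theta_0)$ with $T$ large. Let $I_\tau$ be the $\tau$-slice of the chronological past $I^-(p)$ with respect to $h$. These intervals shrink as $\tau$ increases.

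Let $\rho$ be the Lorentzian distance to $p$ in the globally hyperbolic metric $t^{-1}h$, and put $R=t^{1/2}\rho$. We use the following standard facts; see [2, Chapter 9] and [7, 11].

* The function $\rho$ is continuous, vanishes outside $I^-(p)$, and is locally Lipschitz in $I^-(p)$.
* The complement $\mathcal O$ of the cut locus in $I^-(p)$ is open and has full measure.
* The set $\mathcal O$ is smoothly foliated by the timelike geodesics ending at $p$, each taken after its cut point. On $\mathcal O$, $\rho$ is smooth and its gradient is their future unit tangent.

We call these geodesics *generators* and label them by their rapidity $b\in\mathbb R$ at $p$. Generator $b$ lies in $\mathcal O$ for $\tau$ in an interval $(\tau_b,T)$. A dot denotes $d/d\tau$ along it. Define $\beta$ by $\ell\dot\theta=\tanh\beta$. Then
$$\rho_\tau=-\sqrt{N/t}\,\cosh\beta,\qquad D\rho=\sqrt{N/t}\,\sinh\beta,\qquad \dot\phi=\phi_\tau+\tanh\beta\,D\phi.\tag{9}$$

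Consider the auxiliary metric
$$\check g=h+t(dx^2+dy^2),\qquad (x,y)\in\mathbb R^2.$$
Over $\mathcal O$, the set $\sqrt{x^2+y^2}=\rho$ is a smooth null hypersurface for $\check g$, ruled by lifts of the generators. Its $\tau$-sections have area element $2\pi\,d\mu$, where
$$d\mu=R\sqrt N\cosh\beta\;\ell\,d\theta.$$
An affine parameter along the lifts is given by $d\sigma=-t\,d\rho$. Thus
$$\omega:=d\tau/d\sigma=\cosh\beta/\sqrt{Nt}.$$

For two curves $\theta_1(\tau)\le\theta_2(\tau)$, equation (5) gives
$$\frac d{d\tau}\int_{\theta_1}^{\theta_2}N\ell\,d\theta=\int_{\theta_1}^{\theta_2}\frac{1+q}2N\ell\,d\theta+\Big[N\ell\,\frac{d\theta_i}{d\tau}\Big]_{i=1}^{i=2}.\tag{10}$$

**Lemma 5.1.** *The $\ell$-length of $I_\tau$ is at most $C$, and it is at least $c$ if $\tau\le T-1$. Moreover, $R\le C$. For $0<\delta\le1$, we have $R\ge c\delta$ at all points of $I_\tau$ whose $\ell$-distance from both endpoints is at least $\delta$.*

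*Proof.* By (10), $l=\int_{I_\tau}N\ell\,d\theta$ satisfies $\frac12l-C\le dl/d\tau\le Cl-c$, and $l(T)=0$. Integrating backwards gives the length bounds. Also $\rho\le C\int_\tau^\infty e^{-r/2}dr$, so $R\le C$.

By (10), the line of constant $\theta$ through a point as in the last claim stays in $I^-(p)$ for a further time $c\delta$. The length of this segment in $t^{-1}h$ is at least $c\delta t^{-1/2}$, and is a lower bound for $\rho$. ∎

**Lemma 5.2.** *Along every generator, $|\dot\beta|\le C$, and $\omega(\tau_2)\le Ce^{-(\tau_2-\tau_1)/3}\omega(\tau_1)$ for $\tau_1\le\tau_2$.*

*Proof.* With $S=\sinh\beta/\sqrt N$ and $z=\tanh\beta$, Lemma A.1 for $\check g$ reads
$$\dot S=-\frac{\cosh\beta}{8\sqrt N}\big[(1+z)^2|u_+|^2-(1-z)^2|u_-|^2\big].$$
This bounds $\dot\beta$. Dropping the term of favourable sign gives $d|S|/d\tau\le C(1-|z|)^2\cosh\beta\le C$. Hence $\cosh\beta(\tau_2)\le C(1+\tau_2-\tau_1)\cosh\beta(\tau_1)$, and the estimate for $\omega$ follows. ∎

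**Lemma 5.3.** *For almost every $\tau$, we have $\int_{I_\tau}d\mu\le C$.*

*Proof.* We first show that $\beta\le C$ where $\theta\ge\theta_0$. Let $C_0$ bound $|\dot\beta|$. Suppose that a generator has $\theta\ge\theta_0$ and $\beta\ge1+C_0L$ at some time. It then keeps $\beta\ge1$ for a time $L$, during which $\theta$ increases, so it cannot reach $p$. By (10), the integral of $N\ell$ between $\theta_0$ and the generator grows by at least $cL$. Lemma 5.1 gives $L\le C$.

Now take a slice on which $\mathcal O$ has full measure. By (9), $\partial_\theta R^2=2R\sqrt N\ell\sinh\beta$. For $\theta\ge\theta_0$, we have $\cosh\beta=e^\beta-\sinh\beta\le C-\sinh\beta$. As $R$ is locally Lipschitz and non-negative,
$$\int_{I_\tau\cap\{\theta\ge\theta_0\}}d\mu\le C\int_{I_\tau}R\ell\,d\theta+\tfrac12R^2(\tau,\theta_0)\le C.$$
The other half is symmetric. ∎

Let $W=[T/2,T-3]$.

**Lemma 5.4.** *We have $\int_W\int_{I_\tau}|\dot\phi|\,d\mu\,d\tau\le CT^{2/3}$.*

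*Proof.* Write $d\mu=j\,|db|$. The expansion of the null hypersurface is $\Theta=d\ln j/d\sigma$. The Raychaudhuri equation and Lemma A.2 give
$$d\Theta/d\sigma\le-\tfrac12\Theta^2-\omega^2\dot\phi^2.$$
In particular, $\sqrt j$ is concave in $\sigma$. It is positive until the parameter value $\sigma_p$ of the vertex, so $\Theta\ge-2/(\sigma_p-\sigma)$. For $\tau_b<\tau\le T-2$, we conclude that
$$\Theta(\tau)\ge\int_\tau^{\tau+1}\omega\dot\phi^2\,d\tau'-\frac2{\sigma_p-\sigma(\tau+1)}.$$
By Lemma 5.2, $\omega\ge c\,\omega(\tau)$ on $[\tau,\tau+1]$, and
$$\sigma_p-\sigma(\tau+1)\ge\int_{T-1}^T\frac{d\tau'}\omega\ge\frac{c\,e^{(T-\tau)/3}}{\omega(\tau)}.$$
By (9) and Lemmas 4.4 and 5.2, $\dot\phi$ and $\ddot\phi$ are bounded. As in (8), $\int_\tau^{\tau+1}\dot\phi^2\,d\tau'\ge c|\dot\phi(\tau)|^3$. Since $dj/d\tau=j\Theta/\omega$,
$$\frac{dj}{d\tau}\ge\big(c|\dot\phi|^3-Ce^{-(T-\tau)/3}\big)j.$$

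Choose $T'\in[T-3,T-2]$ at which Lemma 5.3 holds. For each $b$ with $\tau_b<T'$, integrate from $\max\{\tau_b,T/2\}$ to $T'$ and use $j\ge0$ at the lower end. Integration in $b$ then gives
$$c\int_W\int_{I_\tau}|\dot\phi|^3d\mu\,d\tau\le\int_{I_{T'}}d\mu+C\int_{T/2}^{T'}e^{-(T-\tau)/3}\int_{I_\tau}d\mu\,d\tau\le C.$$
Hölder's inequality and Lemma 5.3 finish the proof. ∎

## 6. Single-well potentials

We now assume (V1) and (V2), and translate $\phi$ so that $V(0)=\Lambda$. The minima of $V$ form an interval, possibly a point, on which $V''=V''(0)\ge0$. Outside it, $\phi V'>0$. Put $Y_0=4\Lambda/3$ and
$$\Delta_0=\phi_\tau^2+(D\phi)^2+V-\Lambda,\qquad \Delta=\Delta_0+|Y-Y_0|.$$
By (5) and Lemma 4.3,
$$\partial_\tau(Y-Y_0)=-\tfrac32(Y-Y_0)+O(\Delta_0+e^{-\tau}).\tag{11}$$

**Lemma 6.1.** *As $T\to\infty$, we have $\inf_{\tau\in W}\sup_{I_\tau}\Delta\to0$, uniformly in $\theta_0$.*

*Proof.* The equation of motion is $\partial_\tau(t\ell\phi_\tau)-\partial_\theta(tD\phi)=-t\ell NV'$. Multiplying by $\phi\rho^2$ and using (9), we obtain, on $\mathcal O$,
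$$\partial_\tau(\ell R^2\phi\phi_\tau)-\partial_\theta(R^2\phi D\phi)=\ell R^2\big[\phi_\tau^2-(D\phi)^2-N\phi V'\big]-2\phi\dot\phi\,R\sqrt N\ell\cosh\beta.$$
We integrate over the part of $I^-(p)$ with $\tau\in W$. There is no lateral boundary term. To justify this, use the Lipschitz multiplier $\phi\max\{\rho^2-\varepsilon,0\}$ and let $\varepsilon\to0$, with Lemma 5.3 providing an integrable majorant. The terms on the two time slices are bounded.

By (9), $\phi_\tau^2\le\tanh^2\beta\,(D\phi)^2+C|\dot\phi|$. Also $R^2\ell\,d\theta\le C\,d\mu$. Lemma 5.4 therefore yields
$$\int_W\int_{I_\tau}R^2\Big[\frac{(D\phi)^2}{\cosh^2\beta}+\phi V'\Big]\ell\,d\theta\,d\tau\le CT^{2/3}.\tag{12}$$

Let $f=\phi_\tau^2+(D\phi)^2+\phi V'$ and $0<\delta\le1$. By Lemmas 5.1 and 5.3, on almost every slice we have $R\ge c\delta$ and $R\cosh\beta\le1/\delta$ outside a set of $\ell$-measure at most $C\delta$. At such points $R/\cosh\beta\ge c\delta^3$. Since $f$ is bounded, (12) and Lemma 5.4 imply
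$$\frac1{|W|}\int_W\int_{I_\tau}f\ell\,d\theta\,d\tau\le C\delta+C\delta^{-6}T^{-1/3}.$$
Take $\delta=T^{-1/21}$. By (8), the mean over $W$ of $\sup_{I_\tau}f$ tends to zero.

On the bounded range of $\phi$, we have $V-\Lambda\le\varepsilon+C_\varepsilon\phi V'$ for every $\varepsilon>0$. So the mean of $\sup_{I_\tau}\Delta_0$ tends to zero. Finally, integrate (11) from $T/2$ along lines of constant $\theta$. Since the $I_\tau$ are nested, the mean of $\sup_{I_\tau}|Y-Y_0|$ tends to zero as well. ∎

**Lemma 6.2.** *There are $\eta>0$ and $\tau_*$, independent of $p$, with the following property. Let $\tau_*\le\tau_1\le\tau_2\le T-1$, and suppose that $\Delta\le\eta$ on $I_\tau$ for all $\tau\in[\tau_1,\tau_2]$. Define $\varepsilon_1$ by $\varepsilon_1^3=\sup_{I_{\tau_1}}\Delta^{1/2}+e^{-2\tau_1}$. Then, on the same set,*
$$|D\phi|+|D^2\phi|\le C\varepsilon_1e^{-(\tau-\tau_1)/21},\qquad \Delta\le C\varepsilon_1.$$

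*Proof.* In this proof, $o(1)$ denotes quantities which are uniformly as small as we wish when $\eta$ and $e^{-\tau_*}$ are small. With $M=V''(0)/Y_0\ge0$, we have
$$s=\tfrac32+o(1),\qquad NV''=M+o(1),\qquad |V'|+|\phi_\tau|+|D\phi|=o(1).$$
Set $v_0=D\phi$, $v_1=D^2\phi$ and $v_2=D\phi_\tau$. The commutator and the equation of motion give
$$\begin{aligned}
\partial_\tau v_0&=v_2-(s-1)v_0,\\
\partial_\tau v_1&=Dv_2-2(s-1)v_1-v_0Ds,\\
\partial_\tau v_2&=Dv_1-(2s-1)v_2-NV''v_0-\phi_\tau Ds-V'DN.
\end{aligned}$$
By (5) and Lemma 4.3, $|DN|+|Ds|\le C(|v_0|+e^{-\tau})$. Define
$$E=\int_{I_\tau}\big[(M+1)v_0^2+v_1^2+v_2^2\big]\ell\,d\theta.$$
The endpoints of $I_\tau$ move inwards with $\ell|d\theta/d\tau|=1$. As $2|v_1v_2|\le v_1^2+v_2^2$, the boundary terms in $dE/d\tau$ are non-positive. Consequently,
$$\frac{dE}{d\tau}\le\int_{I_\tau}\Big[-\frac{M+1}2v_0^2-\frac32v_1^2-\frac72v_2^2+2v_0v_2\Big]\ell\,d\theta+o(1)E+Ce^{-2\tau}.$$
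Using $2v_0v_2\le\frac13v_0^2+3v_2^2$, we get $dE/d\tau\le-\frac17E+Ce^{-2\tau}$. The second inequality in (8) gives $E(\tau_1)\le C\varepsilon_1^3$. Hence $E\le C\varepsilon_1^3e^{-(\tau-\tau_1)/7}$, and the first inequality in (8) proves the first claim.

Next, by (4) and the equation of motion,
$$\partial_\tau\big(\tfrac12Y\phi_\tau^2+V-\Lambda\big)=-\tfrac14(2s+3+q)Y\phi_\tau^2+Y\phi_\tau D^2\phi\le C|D^2\phi|.$$
Integration gives $\Delta_0\le C\varepsilon_1$. The bound for $|Y-Y_0|$ follows from (11). ∎

## 7. Proofs of the main statements

*Proof of Proposition 1.3.* The bounds are contained in Lemmas 4.2 and 4.3. Consider a future inextendible causal geodesic of $g$, with the notation of Lemma A.1. Constants may now depend on the geodesic.

The function $\Pi$ is bounded. Since the tangent has constant non-positive norm, $Y\Pi^2\le\omega^2-\varpi^2\le C$. Moreover, $|D(\Pi^2)|\le C\Pi^2$, and (1) gives
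$$|G_\tau|+|H_\tau|\le C\ell t^{-2}.\tag{13}$$
The last two terms in (14) are therefore bounded. Also $\omega(1-|z|)^2\le\omega-|\varpi|\le C$. Thus $d|\varpi|/d\tau\le-\frac12|\varpi|+C$, so $\varpi$ and $\omega=d\tau/d\sigma$ are bounded. The $\tau$-slices are Cauchy hypersurfaces, so $\tau\to\infty$ along the geodesic. Hence $\sigma\to\infty$. ∎

*Proof of Proposition 1.4.* By Lemma 6.1, for each $p$ we can choose $\tau_1\in W$ such that $\varepsilon_1\to0$ as $T\to\infty$, uniformly in $\theta_0$. Once $C\varepsilon_1<\eta$, the conclusion of Lemma 6.2 strictly improves its hypothesis. By continuity, it holds up to $\tau_2=T-1$. In particular, $\Delta(T-1,\theta_0)\le C\varepsilon_1$. Thus $\Delta\to0$ uniformly.

Together with Lemma 4.3 and (5), this proves the stated limits and the decay of the first derivatives. Higher derivatives decay by Lemma 4.4 and interpolation.

Now fix a large $\tau_1$. Lemma 6.2 applies to all later cones and gives $|D\phi|+|D^2\phi|\le Ce^{-\tau/21}$. If $V''(0)>0$, then $\phi\to0$, and uniformly in $\theta$,
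$$\phi_{\tau\tau}+\big(\tfrac32+o(1)\big)\phi_\tau+\big(M+o(1)\big)\phi=O(e^{-\tau/21}).$$
The limiting equation is exponentially stable because $M>0$. Hence $\phi$ and $\phi_\tau$ decay exponentially in $\tau$. Equation (11) and interpolation give the remaining rates. ∎

*Proof of Theorem 1.6.* Assume (V2). By (5), $\ell\ge ct^{1/2}$. Since $s\to\frac32$, equation (4) gives $\ell\le Ct$. So $G$ and $H$ are bounded, by (13). Along every causal curve, the $\tau$-derivatives of $\theta,x,y$ are therefore bounded by $Ct^{-1/2}$.

Let $\gamma$ be a future directed inextendible causal curve, lifted to the universal cover. Its spatial coordinates converge to some $(\theta_0,x_0,y_0)$. The $\tau$-slice of $J^-(\gamma)$ lies within coordinate distance $Ct^{-1/2}$ of this point. Let $P_0,Q_0$ be the values of $P,Q$ at $(\tau,\theta_0)$, and set
$$\tilde x=x-x_0+\int_{\theta_0}^\theta G\,d\theta',\qquad \tilde y=y-y_0+\int_{\theta_0}^\theta H\,d\theta',$$
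$$X^1=\int_{\theta_0}^\theta\sqrt N\ell\,d\theta',\qquad X^2=t^{1/2}e^{P_0/2}(\tilde x+Q_0\tilde y),\qquad X^3=t^{1/2}e^{-P_0/2}\tilde y.$$
Then $(\tau,X)$ are global coordinates on the cover. The preceding bounds, and Lemma 5.1 with vertices along the projection of $\gamma$, show that $|X|<K_0/\mathcal H$ on $J^-(\gamma)$. Here $K_0\ge1$ is independent of $\gamma$. The ball $|X|<K_0/\mathcal H$ has coordinate diameter $O(t^{-1/2})$, so it embeds in $\mathbb T^3$ for large $\tau$.

Define $\psi$ by $\tau=2\mathcal H\hat t$ and $X=e^{\mathcal H\hat t}\xi$. Take $T_0$ large and $\Sigma=\{\tau=2\mathcal HT_0+1\}$. The metric and second fundamental form induced by $g_{\rm dS}$ are $|dX|^2$ and $\mathcal H|dX|^2$. The metric induced by $g$ has the orthonormal coframe
$$dX^1,\qquad e^{(P-P_0)/2}\big[dX^2+e^{P_0}(Q-Q_0)dX^3\big],\qquad e^{-(P-P_0)/2}dX^3.$$
By Proposition 1.4, this coframe converges to $(dX^1,dX^2,dX^3)$ on the ball, with all $X$-derivatives. With respect to it, the second fundamental form has components
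$$\begin{gathered}
k_{11}=\tfrac14\sqrt Y(2s-1+q),\qquad k_{22}=\tfrac12\sqrt Y(1+P_\tau),\qquad k_{33}=\tfrac12\sqrt Y(1-P_\tau),\\
k_{23}=\tfrac12\sqrt Ye^PQ_\tau,\qquad k_{12}=-\tfrac12t^{-3/2}e^{-P/2}J,\qquad k_{13}=-\tfrac12t^{-3/2}e^{P/2}(K-QJ).
\end{gathered}$$
These converge, with all derivatives, to $\frac12\sqrt{Y_0}\,\delta_{ij}=\mathcal H\delta_{ij}$. Together with Proposition 1.3, this verifies Definition 1.5.

Conversely, suppose that $V'(\phi_c)=0$ and $V(\phi_c)>\Lambda$. Spatially flat de Sitter space on $\mathbb T^3$ with $\phi\equiv\phi_c$ is a $\mathbb T^2$-symmetric solution. It has $\operatorname{Ein}(n,n)=V(\phi_c)$ for every unit timelike vector $n$. By the Gauss equation, the convergence in Definition 1.5 would force $\operatorname{Ein}(n,n)\to3\mathcal H^2=\Lambda$ for the unit normals of the slices, a contradiction. ∎

## Appendix A. Geodesics and curvature

**Lemma A.1.** *Consider a future directed causal geodesic of $g$, with affine parameter $\sigma$ and conserved momenta $p_x,p_y$. Set*
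$$\omega=\frac{d\tau}{d\sigma},\qquad \varpi=\ell\frac{d\theta}{d\sigma},\qquad z=\frac\varpi\omega,\qquad \Pi^2=t^{-1}\big[e^{-P}p_x^2+e^P(p_y-Qp_x)^2\big].$$
*Then*
$$\frac{d\varpi}{d\tau}=-\frac\varpi2-\frac\omega8\big[(1+z)^2|u_+|^2-(1-z)^2|u_-|^2\big]-\frac{D(\Pi^2)}{2N\omega}-\frac{G_\tau p_x+H_\tau p_y}{N\ell}.\tag{14}$$
*For $\check g$, the same formula holds without the last two terms.*

*Proof.* In the Euler–Lagrange equation for $\theta$, the terms containing $G_\theta$ and $H_\theta$ cancel. What remains is
$$\frac d{d\sigma}(N\ell\varpi)=\tfrac12\big[-N_\theta\omega^2+\ell^{-2}(N\ell^2)_\theta\varpi^2-\partial_\theta(\Pi^2)\big]-\omega(G_\tau p_x+H_\tau p_y).$$
Expand the left side and divide by $N\ell\omega$. Apart from the last two terms of (14), the resulting expression for $d\varpi/d\tau$ is
$$-\varpi\,\partial_\tau\ln(N\ell)-\tfrac12\omega(1+z^2)D\ln N.$$
Now insert (5). For $\check g$, the functions $G,H$ are absent and $\Pi^2=(p_x^2+p_y^2)/t$ is independent of $\theta$. ∎

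**Lemma A.2.** *Every $\check g$-null vector $L$ satisfies $\operatorname{Ric}_{\check g}(L,L)\ge(L\phi)^2$.*

*Proof.* Write $\operatorname{Ric}_h=\mathcal Kh$ and $n=\ln N$. The formula for a conformal change of metric gives
$$N\mathcal K=s_\tau+(s-1)^2+\tfrac12\big[n_{\tau\tau}-D^2n+(s-1)n_\tau\big].$$
Let $B=\frac12\langle F,u_++u_-\rangle$. From (4), (6) and the definition of $s$,
$$\begin{gathered}
n_\tau=\tfrac12(3+q)-s,\qquad s_\tau=sn_\tau+B-\tfrac32Nw,\\
n_{\tau\tau}-D^2n=\tfrac12(\partial_-\partial_++\partial_+\partial_-)n=-(s-\tfrac12)q-\tfrac12\langle u_+,u_-\rangle-B-s_\tau.
\end{gathered}$$
Hence $4N\mathcal K=1-\langle u_+,u_-\rangle-3Nw$.

Let $r=t^{1/2}$. Using $\nabla_{\partial_\pm}\partial_\pm=(\partial_\pm n+s-1)\partial_\pm$ and (4), we find
$$\nabla^2r(\partial_\pm,\partial_\pm)=-\tfrac14r|u_\pm|^2,\qquad \nabla^2r(\partial_+,\partial_-)=-N\Box_hr=\tfrac12r(s-\tfrac12),\qquad \Box_ht=-tsY.$$
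Let $U=c_+\partial_++c_-\partial_-$ be the projection of $L$ to the orbit space. Then $h(U,U)=-4Nc_+c_-\le0$. The warped product formulas give
$$\begin{aligned}
\operatorname{Ric}_{\check g}(L,L)&=\Big(\mathcal K+\frac{\Box_ht}{2t}\Big)h(U,U)-\frac2r\nabla^2r(U,U)\\
&=\tfrac12|c_+u_++c_-u_-|^2+3Nw\,c_+c_-\ \ge\ (U\phi)^2.\qquad∎
\end{aligned}$$
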